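\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\env}{env}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Asymptotics of resampling with non-convex losses\\ in robust and logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the effect of bagging on M-estimators with non-convex losses, for Gaussian designs whose dimension $p$ is proportional to the sample size $n$. The risk of a bagged estimate is governed by the correlation between two minimizers computed on different resamples of the same data. So far this correlation has been known only for convex losses.

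Whenever a single estimate has a deterministic limiting error, we identify the limiting correlation for Lipschitz losses that need be neither convex nor smooth, such as the Tukey, Cauchy and sigmoid losses, under subsampling and under the bootstrap. Replica symmetry is not assumed, so the objective may have many distant near-minimizers. The limit is the unique fixed point of a scalar contraction, in which a stochastic control problem takes the place of the Moreau envelope.

The formula yields a dichotomy. Either the estimator is stable, or deleting an arbitrarily small fraction of the data moves it by an amount of order one. In the second case, bagging with a subsample ratio close to one removes an explicit, non-vanishing part of the squared error. Every smooth non-convex robust loss is in the second case when the noise is sufficiently spread out or $n/p$ is sufficiently small. For Tukey's loss, $1<n/p<9/5$ suffices.
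\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the bagging of estimators that minimize a non-convex empirical loss, in robust linear regression and in binary regression.

\subsection{Non-convex M-estimation in the proportional regime}

We observe iid pairs $(x_i,y_i)_{i\in[n]}$ with $x_i\sim N(0,I_p)$, and let $n,p\to\infty$ with $n/p\to\delta$. To a subset $I\subset[n]$ we attach the objective
\begin{equation}\label{LI}
L_I(b)=\frac1p\sum_{i\in I}\ell_{y_i}(x_i^\top b).
\end{equation}
By $\hat b(I)$ we mean any \emph{near-minimizer}: $L_I(\hat b(I))\le\inf L_I+\op(1)$. It is chosen by a measurable rule, the same for all subsets.

In robust regression $\ell_y(u)=\rho(y-u)$. A loss that discounts gross outliers must have $\rho'(t)\to0$ as $|t|\to\infty$, so it cannot be convex. The usual choices are Tukey's biweight, $\rho'(t)\propto t(1-t^2/c^2)_+^2$, and the Cauchy loss $\log(1+t^2)$. Bounded losses such as the sigmoid loss play the same role for mislabeled binary data.

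\subsection{Bagging estimators that may be unstable}

Fix $q\in(0,1)$ and an integer $M$. Draw $I_1,\dots,I_M$ independently and uniformly among the subsets of size $\lfloor qn\rfloor$, and set $\bar b=M^{-1}\sum_m\hat b(I_m)$. If $\beta^*$ is the true coefficient vector, expanding $\|\bar b-\beta^*\|^2$ leaves one quantity that the theory of a single estimator does not provide:
\begin{equation}\label{cross}
(\hat b(I)-\beta^*)^\top(\hat b(\tilde I)-\beta^*),\qquad I,\tilde I\text{ independent}.
\end{equation}
Breiman \cite{Bre} proposed bagging as a remedy for unstable procedures, whose output changes greatly when the data change slightly. Minimization of a non-convex loss is a natural example. The existing derivations of the limit of \eqref{cross} do not reach it, because they use convexity to control the response of $\hat b(I)$ to a change in the data.

We compute the limit of \eqref{cross} without convexity (Theorems~\ref{thm:robust} and~\ref{thm:logi}). In robust regression, the limiting squared error $\sigma^2$ of the full-data estimate splits as $\tau^2+(\sigma^2-\tau^2)$. As $q\uparrow1$, the first part is common to all subsamples, while the second is uncorrelated between them and is removed by averaging (Theorem~\ref{thm:gain}). Theorem~\ref{thm:crit} gives explicit conditions under which the second part is positive.

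\subsection{Related work}

For convex losses, the limiting error of one estimator is known from \cite{EK,DM,TAH,SC}. The limit of \eqref{cross} was found for ridge regression in \cite{PDK}, for convex losses with a ridge penalty in \cite{Cla}, for smooth unpenalized robust and logistic regression by Bellec and Koriyama \cite{BK}, and for convex penalties in \cite{KP}. The paper \cite{BK} is our starting point, and its equation is a special case of ours. Its authors saw numerically that subsampling becomes beneficial as the noise scale grows, and left open how general this is. Bagging of discontinuous rules in low dimension is analyzed in \cite{BY}, and \cite{SBW} gives stability bounds for bagged algorithms.

For one non-convex estimator, \cite{Vil,MS} treat regimes in which the formulas of the convex theory survive, while \cite{LAP,MZ} study message passing algorithms. Outside those regimes, the relevant object is the free energy of the spherical perceptron. A formula for it, predicted in physics \cite{GR}, was recently proved for bounded continuous potentials in \cite{OAI}; see also \cite{CM}. Proposition~\ref{prop:single} is a zero-temperature form of that formula and is not claimed as a contribution. We need a version with random unbounded potentials and two coupled vectors, so Section~\ref{sec:aux} proves one. That proof uses Mourrat's contact-point argument \cite{Mou}, the cavity scheme of \cite{ASS}, and Panchenko's ultrametricity and synchronization theorems \cite{Pbook,Potts,Pvec}.

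In the language of spin glasses, our main result is disorder chaos for the ground states of the perceptron. Disorder chaos is known for Gaussian Hamiltonians \cite{Cha,Che,CS}. From those works and from \cite{Tal} we borrow the plan of bounding two systems at a fixed overlap, and the device of halving the Parisi parameter below that overlap. The use of stochastic control for Parisi functionals comes from \cite{AC}. The interpolation bounds behind \cite{Che,CS} are not available here, since \eqref{LI} is not a Gaussian process in $b$.

\subsection*{Organization}
Section~\ref{sec:robust} treats subsampling in robust regression. Section~\ref{sec:logi} treats logistic regression, ridge penalties and the bootstrap. Section~\ref{sec:proof} proves the results of both sections together, using the lemmas of Section~\ref{sec:aux}.

\subsection*{Notation}
We write $G$ for an independent standard normal variable, $\to^P$ for convergence in probability, and ``whp'' for ``with probability tending to one''. The Moreau envelope is $\env_\gamma f(x)=\min_v\{f(x+v)+v^2/(2\gamma)\}$. The order $\preceq$ is that of positive semi-definite matrices. Constants $C$ do not depend on the dimension.

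\section{Robust regression}\label{sec:robust}

\begin{assumption}\label{as:robust}
We have $q\delta>1$ and $y_i=x_i^\top\beta^*+\eps_i$, where $\eps_i$ is independent of $x_i$ and is distributed as a fixed random variable $\eps$. The loss is $\ell_y(u)=\rho(y-u)$, where $\rho$ is $1$-Lipschitz, $\rho(0)=0<\rho(t)$ for $t\ne0$, and $\rho(t)\to\sup\rho\in(0,\infty]$ as $|t|\to\infty$. Finally, $\E\rho(\eps)<\infty$.
\end{assumption}

For bounded losses the noise distribution is thus arbitrary.

\subsection{The limiting error of a single estimate}

A \emph{schedule} for $\sigma\ge0$ is a number $\gamma>0$ together with a non-increasing function $\nu:(0,\gamma)\to[0,\infty)$ such that
\[
\tau^2:=\sigma^2-\int_0^\gamma\nu_t\,dt\ \ge0 .
\]
For a Lipschitz function $f$, a Brownian motion $W$ and $t\in[0,\gamma]$, let
\begin{equation}\label{Phi}
\Phi^f_t(x)=\inf_v\E\Big[f\Big(x+\int_t^\gamma\sqrt{\nu_s}\,dW_s+\int_t^\gamma v_s\,ds\Big)+\frac12\int_t^\gamma v_s^2\,ds\Big],
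\end{equation}
where $v$ ranges over progressively measurable processes. If $\nu=0$, then $\tau=\sigma$ and $\Phi_0^f=\env_\gamma f$. Define
\begin{equation}\label{Eq}
\cE_q(\sigma)=\sup_{(\gamma,\nu)}\Big\{q\delta\,\E\,\Phi^\rho_0(\eps+\tau G)-\frac{\tau^2}{2\gamma}-\frac12\int_0^\gamma\frac{\nu_t}{\gamma-t}\,dt\Big\}.
\end{equation}
The expression in braces is the \emph{value} of the schedule. A schedule that attains the supremum is \emph{optimal}. Restricting \eqref{Eq} to $\nu=0$ gives the formula of the convex theory \cite{TAH}, which physicists call replica symmetric.

\begin{proposition}\label{prop:single}
Let Assumption~\ref{as:robust} hold, with $q=1$ allowed. For every $\sigma\ge0$,
$\min\{L_I(b):\|b-\beta^*\|=\sigma\}\to^P\cE_q(\sigma)$. The minimizers of $\cE_q$ form a non-empty compact set, and the distance from $\|\hat b(I)-\beta^*\|$ to this set is $\op(1)$. Every $\sigma>0$ has an optimal schedule.
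\end{proposition}

Each minimizer of $\cE_q$ is therefore the limiting error of some sequence of near-minimizers. So $\cE_q$ has a unique minimizer exactly when all near-minimizers have the same deterministic limiting error.

\subsection{The fixed-point equation and its unique solution}

Let $\sigma>0$ minimize $\cE_q$, let $(\gamma,\nu)$ be optimal for $\sigma$, and let $\psi$ be the derivative of the Lipschitz function $\Phi_0^\rho$. If $\tau=0$, set $\eta=0$. Otherwise define, for $|u|\le\tau^2$,
\begin{equation}\label{F}
F(u)=q^2\delta\gamma^2\,\E\big[\psi(\eps+Z)\,\psi(\eps+\tilde Z)\big],\qquad
\begin{pmatrix}Z\\ \tilde Z\end{pmatrix}\sim N\Big(0,\begin{pmatrix}\tau^2&u\\u&\tau^2\end{pmatrix}\Big),
\end{equation}
with $(Z,\tilde Z)$ independent of $\eps$. The equation for the correlation $\eta$ is
\begin{equation}\label{eta}
\eta\sigma^2=F(\eta\sigma^2).
\end{equation}
When $\nu=0$ we have $\gamma\psi(x)=x-\operatorname{prox}[\gamma\rho](x)$, and \eqref{eta} is the equation of \cite{BK}.

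\begin{proposition}\label{prop:F}
Let $q<1$ and $\tau>0$. Then $F$ is $q$-Lipschitz on $[-\tau^2,\tau^2]$. Equation \eqref{eta} has exactly one solution, and $0\le\eta\le q\tau^2/\sigma^2$.
\end{proposition}

\begin{proof}
Expand $\psi(\eps+\tau\,\cdot)$ in Hermite polynomials. By Mehler's formula, $F(u)=q\sum_kc_k(u/\tau^2)^k$ with $c_k\ge0$. Lemma~\ref{lem:stat} below deduces from the optimality of the schedule that
\begin{equation}\label{stat}
\sum_kc_k=\tau^2,\qquad\sum_kk\,c_k\le\tau^2 .
\end{equation}
Hence $F$ is $q$-Lipschitz and maps $[0,\tau^2]$ into $[0,q\tau^2]$.
\end{proof}

\subsection{Main result in robust regression}

\begin{theorem}\label{thm:robust}
Let Assumption~\ref{as:robust} hold with $q<1$, and let $I,\tilde I$ be independent uniform subsets of size $\lfloor qn\rfloor$. Let $\sigma>0$ be any minimizer of $\cE_q$, and let $\eta$ be as above. For each $\zeta>0$ there is $c>0$ such that whp the following holds. Every pair $b,\tilde b$ with
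\[
L_I(b)\le\inf L_I+c,\qquad L_{\tilde I}(\tilde b)\le\inf L_{\tilde I}+c,\qquad
\|b-\beta^*\|,\|\tilde b-\beta^*\|\in[\sigma-c,\sigma+c]
\]
satisfies $|(b-\beta^*)^\top(\tilde b-\beta^*)-\eta\sigma^2|\le\zeta$. In particular, if $\sigma$ is the only minimizer of $\cE_q$, then
\begin{equation}\label{main}
(\hat b(I)-\beta^*)^\top(\hat b(\tilde I)-\beta^*)\to^P\eta\sigma^2,\qquad
\|\bar b-\beta^*\|^2\to^P\frac{\sigma^2}M+\Big(1-\frac1M\Big)\eta\sigma^2 .
\end{equation}
\end{theorem}

The theorem covers all near-minimizers at once. Two rules for selecting $\hat b(I)$ may return distant vectors on every subsample. Still, when $\sigma$ is unique, their bagged versions differ by at most $4\sigma^2/M+\op(1)$ in squared norm. The theorem also shows that $\eta$ does not depend on which optimal schedule is used.

\begin{remark}\normalfont
The limits in \eqref{main} can be estimated from the data, so $q$ can be tuned. For $i\notin I$ let $r_i=y_i-x_i^\top\hat b(I)$, and put $\chi=\tanh$. Given the training data, Stein's formula gives $\E[x_i\chi(r_i)]=-(\hat b(I)-\beta^*)\E\chi'(r_i)$. The U-statistic with kernel $\chi(r_i)\chi(r_j)x_i^\top x_j$ has conditional variance $O(1/n+p/n^2)$. So the moment estimator
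\[
\hat\sigma^2=\sum_{i\ne j;\ i,j\notin I}\chi(r_i)\chi(r_j)\,x_i^\top x_j\Big/\Big(\sum_{i\notin I}\chi'(r_i)\Big)^2,
\]
which is in the spirit of \cite{Dic}, is consistent for $\sigma^2$. By \eqref{main}, $\hat\sigma^2-\frac12\|\hat b(I)-\hat b(\tilde I)\|^2\to^P\eta\sigma^2$.
\end{remark}

\subsection{Instability and the benefit of bagging}

We now compare $\bar b$ with the estimate trained on all the data.

\begin{theorem}\label{thm:gain}
Let Assumption~\ref{as:robust} hold for $q=1$, and let $\cE_1$ have a unique minimizer $\sigma>0$, so that $\|\hat b([n])-\beta^*\|^2\to^P\sigma^2$. Among the optimal schedules for $\sigma$, take one with the largest $\tau$. For each $\zeta>0$ there is $q_0<1$ such that, for every $q\in(q_0,1)$, whp
\[
\big|\|\hat b(I)-\beta^*\|^2-\sigma^2\big|\le\zeta,\qquad
\big|(\hat b(I)-\beta^*)^\top(\hat b(\tilde I)-\beta^*)-\tau^2\big|\le\zeta .
\]
Consequently, as $n\to\infty$ and then $q\uparrow1$,
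\begin{equation}\label{gain}
\|\hat b(I)-\hat b(\tilde I)\|^2\to^P2(\sigma^2-\tau^2),\qquad
\|\bar b-\beta^*\|^2\to^P\sigma^2-\Big(1-\frac1M\Big)(\sigma^2-\tau^2).
\end{equation}
If $\tau=\sigma$, any two near-minimizers of $L_{[n]}$ are at distance $\op(1)$.
\end{theorem}

Three properties are thus equivalent: no optimal schedule has $\nu=0$; the estimator is unstable under deletion of a small fraction of the data; and the risk of bagging with $M\ge2$ drops discontinuously as $q$ leaves $1$. Formula \eqref{gain} makes Breiman's principle quantitative in the proportional regime. The next theorem shows that the unstable case occurs for every smooth non-convex loss.

\begin{theorem}\label{thm:crit}
Let Assumption~\ref{as:robust} hold, with $q=1$ allowed. Suppose that $\rho'$ is Lipschitz and $\PP(\rho'(\eps)\ne0)>0$. Put $K=\operatorname{ess\,sup}\rho''$ and $\kappa=-\operatorname{ess\,inf}\rho''$, and assume $\kappa>0$. Suppose that either
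\begin{itemize}
\item[(a)] $\delta<1+\kappa/K$, or
\item[(b)] $\eps$ has a density whose total variation is less than $\kappa/(\delta\|\rho'\|_\infty)$.
\end{itemize}
Then every minimizer $\sigma$ of $\cE_q$ is positive, and all its optimal schedules have $\tau<\sigma$.
\end{theorem}

Multiplying the noise by $s$ divides the total variation of its density by $s$. So (b) holds at large noise scale for every density of bounded variation. For Tukey's loss $\kappa/K=4/5$, and (a) reads $n/p<9/5$ whatever the cut-off $c$. For the same loss $\kappa/\|\rho'\|_\infty=5\sqrt5/(4c)$. With $c=1$ and the data of the simulations in \cite{BK}, namely $\delta=5$ and noise $s$ times a Student variable with two degrees of freedom, (b) holds for $s\ge1.27$.

\section{Logistic regression and general resampling weights}\label{sec:logi}

\begin{assumption}\label{as:logi}
The response $y_i$ depends on $x_i$ only through $U_i=x_i^\top w$, where $w$ is a unit vector, and $(y_i,U_i)$ is distributed as a fixed pair $(y,U)$. Each $\ell_y$ is $1$-Lipschitz and non-constant, and tends to its supremum at $+\infty$ or at $-\infty$. We normalize it by $\ell_y(0)=0$. The weights $\omega_1,\dots,\omega_n$ are independent of the data and are iid copies of a variable $\omega\ge0$ with $\E\omega^2<\infty$ and $q:=\PP(\omega>0)\in(0,1)$.
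\end{assumption}

We also allow subsampling without replacement, for which $\omega$ is Bernoulli$(q)$, and the multinomial bootstrap, for which $\omega$ is Poisson$(1)$. The assumption covers the logistic model with $\beta^*$ parallel to $w$, fitted with the logistic, sigmoid or ramp loss. It also covers robust regression. Fix $\lambda\ge0$ and $R<\infty$, and let $\hat b(\omega)$ be a near-minimizer of
\begin{equation}\label{Lw}
L_\omega(b)=\frac1p\sum_{i=1}^n\omega_i\,\ell_{y_i}(x_i^\top b)+\frac\lambda2\|b\|^2,\qquad\|b\|\le R .
\end{equation}
If $\lambda>0$ and $R$ is large, the constraint is whp inactive.

For $a\in\R$, consider the random function $f(u)=\omega\,\ell_y(aU+u)$. Let $\cE(a,\sigma)$ be given by \eqref{Eq} with first term $\delta\,\E\,\Phi_0^f(\tau G)$. Let $\tilde f$ be built from the same $(y,U)$ and an independent weight $\tilde\omega$. For an optimal schedule, put $\psi=(\Phi_0^f)'$, $\tilde\psi=(\Phi_0^{\tilde f})'$ and
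\begin{equation}\label{Fgen}
F(u)=\delta\gamma^2\,\E[\psi(Z)\tilde\psi(\tilde Z)],
\end{equation}
with $(Z,\tilde Z)$ as in \eqref{F}. Write $P=I_p-ww^\top$.

\begin{theorem}\label{thm:logi}
Let Assumption~\ref{as:logi} hold. Suppose that $\cE(a,\sigma)+\frac\lambda2(a^2+\sigma^2)$ has a unique minimizer $(a,\sigma)$ on $\{a^2+\sigma^2\le R^2,\ \sigma\ge0\}$, that $\sigma>0$, and that the data are not fitted perfectly:
\begin{equation}\label{nofit}
\cE(a,\sigma)>\delta\,\E[\inf f].
\end{equation}
Then an optimal schedule exists. With $F$ from \eqref{Fgen}, equation \eqref{eta} has a unique solution $\eta\in[0,q\tau^2/\sigma^2]$, where again $\eta=0$ if $\tau=0$. For two independent weight vectors,
\[
w^\top\hat b(\omega)\to^Pa,\qquad\|P\hat b(\omega)\|^2\to^P\sigma^2,\qquad\hat b(\omega)^\top P\,\hat b(\tilde\omega)\to^P\eta\sigma^2 .
\]
Hence the average $\bar b$ of $M$ such estimates has $w^\top\bar b\to^Pa$ and $\|P\bar b\|^2\to^P\sigma^2/M+(1-1/M)\eta\sigma^2$.
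\end{theorem}

The last two limits determine the squared error and the test error of $\bar b$. Condition \eqref{nofit} is automatic when $\ell_y$ does not attain its infimum, as for the logistic and sigmoid losses (Lemma~\ref{lem:compact}).

In ridge-penalized robust regression with $R$ large, uniqueness holds for almost every $(\lambda,\|\beta^*\|)$. To see this, put $a'=a-\|\beta^*\|$. Up to an additive constant, the minimal value is a concave function of $(\lambda,\lambda\|\beta^*\|)$. Wherever it is differentiable, its gradient determines $(a'^2+\sigma^2,a')$.

\section{Proof of the main results}\label{sec:proof}

We use the notation of Section~\ref{sec:logi} for both settings.
\begin{itemize}
\item Under Assumption~\ref{as:robust}, take $\beta^*=0$ by translation and replace $x_i$ by $-x_i$. Put $a=\lambda=0$, $P=I_p$, $N=p$ and $f(u)=\omega\rho(\eps+u)$ with $\omega$ Bernoulli$(q)$. Then \eqref{Fgen} equals \eqref{F}. Lemma~\ref{lem:bounded} confines $b$ to a ball.
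\item Under Assumption~\ref{as:logi}, put $N=p-1$. The $Px_i$ are standard Gaussian vectors in dimension $N$, independent of $(y_i,U_i)$.
\end{itemize}
We may take the weights iid. Indeed, subsampling and multinomial weights are obtained from Bernoulli and Poisson weights by adding or removing a number of points of order $\sqrt n$. This changes the objective by $\op(1)$ uniformly on the ball. Moreover $\sum_i\omega_i|x_i^\top e|\le(\sum_i\omega_i^2)^{1/2}\|X\|_{\mathrm{op}}\|e\|$, where $X$ is the design matrix. So whp the objective is $C$-Lipschitz on the ball.

The plan is to minimize the sum of the two objectives subject to a prescribed inner product $u$. We show that the constraint raises the minimum strictly unless $u=\eta\sigma^2$.

\subsection{A lower bound for coupled problems}

Let $d\in\{1,2\}$. Let $g_i$ be iid copies of a random function $g:\R^d\to\R$ with Lipschitz constant $\Lambda$, where $\E[|g(0)|+\Lambda^2]<\infty$. For independent $z_i\sim N(0,I_N)$ and a $d\times d$ matrix $Q\succeq0$, put
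\[
m_N(Q)=\min\Big\{\frac1N\sum_{i=1}^ng_i(B^\top z_i):B\in\R^{N\times d},\ B^\top B=Q\Big\}.
\]
A \emph{matrix schedule} for $Q$ consists of $\gamma>0$, a non-increasing integrable $\nu\ge0$ on $(0,\gamma)$, a step function $A_t\succeq0$ and a matrix $Q_0\succeq0$. We require
\[
D_t:=\int_t^\gamma A_s\,ds\succ0\ \text{ for }t<\gamma,\qquad Q_\gamma=Q,\ \text{ where }Q_t:=Q_0+\int_0^t\nu_sA_s\,ds .
\]
Let $W$ be a $d$-dimensional Brownian motion and $Z_0\sim N(0,Q_0)$, with $g,W,Z_0$ independent. Let $\mathcal F_t$ be generated by $g$, $Z_0$ and $(W_s)_{s\le t}$. With $v$ ranging over controls adapted to $(\mathcal F_t)$, define
\begin{align*}
\cV&=\inf_v\E\Big[g\Big(Z_0+\int_0^\gamma A_t^{1/2}(\sqrt{\nu_t}\,dW_t+v_t\,dt)\Big)+\frac12\int_0^\gamma\|v_t\|^2dt\Big],\\
\cS&=\frac12\tr(D_0^{-1}Q_0)+\frac12\int_0^\gamma\nu_t\tr(D_t^{-1}A_t)\,dt .
\end{align*}

\begin{proposition}\label{prop:tool}
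For every matrix schedule for $Q$, $m_N(Q)\ge\delta\cV-\cS-\op(1)$. If $d=1$, then $m_N(\sigma^2)$ converges in probability to the supremum of $\delta\cV-\cS$ over schedules with $A_t=1$.
\end{proposition}

This is proved in Sections~\ref{sec:free} and~\ref{sec:zero}. For $d=1$ and $g=f$ the supremum is $\cE(a,\sigma)$. By the Lipschitz bound, the convergence is uniform in $(a,\sigma)$ on compact sets. With Lemmas~\ref{lem:compact} and~\ref{lem:bounded}, this proves Proposition~\ref{prop:single} and the claims of Theorem~\ref{thm:logi} that concern one estimate.

From now on, fix the minimizer $(a,\sigma)$ and an optimal schedule $(\gamma,\nu)$. Write
\[
\cE=\cE(a,\sigma),\qquad\Phi_t=\Phi_t^f,\qquad\tilde\Phi_t=\Phi_t^{\tilde f},\qquad s_t=\tau^2+\int_0^t\nu .
\]
We take $g=f$ when $d=1$, and $g(x)=f(x_1)+\tilde f(x_2)$ when $d=2$. The case $\omega=\tilde\omega=1$ is allowed unless stated otherwise.

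\subsection{Perturbing an optimal schedule}

In this subsection $\tau>0$. Besides $F$ we need the version with equal weights,
\[
F_0(u)=\delta\gamma^2\,\E[\psi(Z)\psi(\tilde Z)]=\sum_kc_k(u/\tau^2)^k,\qquad c_k=\delta\gamma^2\,\E[a_k^2].
\]
Here $a_k$ is the $k$-th normalized Hermite coefficient of $\psi(\tau\,\cdot)$. Extend $F$ and $F_0$ continuously by constants outside $[-\tau^2,\tau^2]$. Put $F_{jj}=F_0$ and $F_{12}=F_{21}=F$.

\begin{lemma}\label{lem:expand}
Fix $r>0$ and $A\succeq0$. For each small $h>0$, take a matrix schedule made of an interval of length $rh$ on which $A_t=A$, followed by a copy of $\nu|_{(h,\gamma)}$ on which $A_t=I_d$. Suppose that its matrix $Q$ has diagonal entries $\sigma^2$. Then, as $h\to0$,
\begin{equation}\label{expand}
\delta\cV-\cS=d\,\cE^h+\frac1{2\gamma^2}\int_0^{rh}\sum_{j,k}A_{jk}\big\{Q_t^{jk}-F_{jk}(Q_t^{jk})\big\}\,dt+o(h),
\end{equation}
where $\cE^h=\delta\,\E\,\Phi_h(\sqrt{s_h}G)-\frac{s_h}{2(\gamma-h)}-\frac12\int_h^\gamma\frac{\nu_t}{\gamma-t}dt$.
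\end{lemma}

\begin{proof}
The matrix $Q_{rh}$ has diagonal entries $s_h$. For $t\le rh$ we have $D_t=(\gamma-h)I_d+(rh-t)A$ and $(D_t^{-1})'=D_t^{-1}AD_t^{-1}$. Integration by parts gives
\[
2\cS=\frac{d\,s_h}{\gamma-h}+d\int_h^\gamma\frac{\nu_t}{\gamma-t}dt-\frac1{\gamma^2}\int_0^{rh}\tr(AQ_t)\,dt+O(h^2).
\]

For $\cV$ we use the facts (C1)--(C3) of Section~\ref{sec:control}. By dynamic programming, $\cV$ is the value of the control problem on $[0,rh]$ with terminal cost $\Phi_h(x_1)$, or $\Phi_h(x_1)+\tilde\Phi_h(x_2)$ if $d=2$. The uncontrolled endpoint is $Y\sim N(0,Q_{rh})$, and the control moves it by at most $C\Lambda h$.

The $\Phi_h$ are uniformly semiconcave and converge uniformly to $\Phi_0$. So at every point $x$ where $\Phi_0$ is differentiable,
\[
\sup_{|\Delta|\le C\Lambda h}|\Phi_h(x+\Delta)-\Phi_h(x)-\psi(x)\Delta|=o(h).
\]
The left side is at most $C\Lambda^2h$. Since $s_h\to\tau^2>0$, the densities of the $Y_j$ have a common integrable bound. By dominated convergence we may linearize the terminal cost at a total error $o(h)$, uniformly in the control.

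Let $\Psi=(\psi(Y_1),\tilde\psi(Y_2))$, or $\Psi=\psi(Y_1)$ if $d=1$. The linearized problem is solved by $v_t=-A^{1/2}\E[\Psi|\mathcal F_t]$. Therefore
\[
\cV=d\,\E\,\Phi_h(\sqrt{s_h}G)-\frac12\int_0^{rh}\sum_{j,k}A_{jk}\,\E\big[\E[\Psi_j|\mathcal F_t]\,\E[\Psi_k|\mathcal F_t]\big]dt+o(h).
\]
Two copies of $Y$ that are independent given $\mathcal F_t$ have cross-covariance $Q_t$. Their coordinates have variance $s_h\to\tau^2$, and $\psi$ is bounded by $\omega$ and continuous almost everywhere. So the last expectation is $F_{jk}(Q_t^{jk})/(\delta\gamma^2)+o(1)$, uniformly in $t$.
\end{proof}

\begin{lemma}\label{lem:stat}
The relations \eqref{stat} hold, and $\cE^h=\cE+o(h)$.
\end{lemma}

\begin{proof}
Let $k(u)=u-F_0(u)$. Applying \eqref{expand} with $d=r=A=1$ to the optimal schedule itself gives
\[
\cE=\cE^h+\frac h{2\gamma^2}k(\tau^2)+o(h).
\]
Now fix $r>0$ and $s\in[0,\tau^2)$. Start from $Q_0=s$ and use the constant $(s_h-s)/(rh)$ in place of $\nu$ on the first interval. For small $h$ this is a schedule, because $h\nu_h\le\int_0^h\nu\to0$. Its value is at most $\cE$, so \eqref{expand} yields
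\[
k(\tau^2)\ge\frac r{\tau^2-s}\int_s^{\tau^2}k(u)\,du .
\]
Letting $r\to0$ gives $k(\tau^2)\ge0$. Letting $r\to\infty$ gives $\int_s^{\tau^2}k\le0$ for all $s$. Hence $k(\tau^2)=0$, which is the first relation and gives the claim on $\cE^h$. If the left derivative of $F_0$ at $\tau^2$ exceeded $1$, then $k$ would be positive just below $\tau^2$, which is impossible. This is the second relation.
\end{proof}

For general weights, the coefficients of $F$ are $\delta\gamma^2\E[(\E[a_k|y,U])^2]$. Since $a_k=0$ when $\omega=0$, the Cauchy--Schwarz inequality places them in $[0,qc_k]$. So Proposition~\ref{prop:F} also holds for \eqref{Fgen}.

\subsection{Excluding all other correlations}

Let $Q(u)$ be the $2\times2$ matrix with diagonal entries $\sigma^2$ and off-diagonal entries $u$.

\begin{lemma}\label{lem:exclude}
There is $c(u)>0$ with $m_N(Q(u))\ge2\cE+c(u)-\op(1)$ in each of the following cases:
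\begin{itemize}
\item[(i)] $\tau>0$, $|u|\le\tau^2$ and $F(u)\ne u$;
\item[(ii)] $\tau^2<|u|\le\sigma^2$ and $q<1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\theta=\operatorname{sign}(u-F(u))$, and keep $(\gamma,\nu)$. Take $A_t=\left(\begin{smallmatrix}1&\theta\\\theta&1\end{smallmatrix}\right)$ for $t\le h$ and $A_t=I_2$ afterwards. Let $Q_0$ have diagonal entries $\tau^2$ and off-diagonal entries $u-\theta(s_h-\tau^2)$. Then $Q_0\succeq0$ for small $h$. This is clear if $|u|<\tau^2$. If $|u|=\tau^2$, it holds because $|F|\le\tau^2$ forces $\theta=\operatorname{sign}u$. We have built a matrix schedule for $Q(u)$, and Lemmas~\ref{lem:expand} and~\ref{lem:stat} give
\[
\delta\cV-\cS=2\cE+h\gamma^{-2}|u-F(u)|+o(h).
\]
Fix a small $h$ and apply Proposition~\ref{prop:tool}.

(ii) First let $|u|<\sigma^2$, and choose $T\in(0,\gamma)$ with $s_T=|u|$. Put $\theta=\operatorname{sign}u$, $e=(1,\theta)^\top$ and $Q_0=\tau^2ee^\top$. On $(0,T)$ use $2\nu$ in place of $\nu$, with the projection $A_t=ee^\top/2$. On $(T,\gamma)$ use $\nu$ and $A_t=I_2$. This is a matrix schedule for $Q(u)$. Since $D_te=(\gamma-t)e$,
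\[
\cS=\frac{\tau^2}\gamma+\int_0^\gamma\frac{\nu_t}{\gamma-t}dt,
\]
which is twice the corresponding term of $\cE$.

Up to time $T$ the two coordinates move together. With $Y=\tau G+\int_0^T\sqrt\nu\,dW$ and scalar controls $v$,
\[
\cV=\inf_v\E\Big[\Phi_T\Big(Y+\int_0^Tv\Big)+\tilde\Phi_T\Big(\theta Y+\theta\int_0^Tv\Big)+\int_0^Tv^2\Big].
\]
Condition on $(f,\tilde f)$, and assign half of the cost $\int v^2$ to each terminal cost. This shows that the conditional infimum is at least $J_{1/2}+\tilde J_{1/2}$, where
\[
J_c=\inf_v\E\Big[\Phi_T\Big(Y+\int_0^Tv\Big)+c\int_0^Tv^2\,\Big|\,f\Big]
\]
and $\tilde J_c$ is defined from $\tilde f$. By dynamic programming, $\E J_{1/2}=\E\,\Phi_0(\tau G)$. When $\tilde\omega=0$ we have $\tilde\Phi_T=0$, and the conditional infimum equals $J_1$. Thus
\begin{equation}\label{gap}
\delta\cV-\cS\ge2\cE+\delta(1-q)\,\E[J_1-J_{1/2}].
\end{equation}

We claim that $J_1>J_{1/2}$ whenever $\omega>0$. If not, a minimizing sequence for $J_1$ has $\E\int v^2\to0$. Then $v=0$ is optimal for $J_{1/2}$. Testing small negative multiples of $\E[\Phi_T'(Y)|\mathcal F_t]$ shows that this martingale vanishes for almost all $t<T$. Letting $t\uparrow T$ gives $\Phi_T'(Y)=0$ almost surely. As $Y\sim N(0,|u|)$ is non-degenerate, $\Phi_T$ is constant.

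However, $f$ tends to $\sup f$ at one end of the line, and so does $\Phi_T$, because controls are bounded. This is a contradiction if $\sup f=\infty$. If $\sup f<\infty$, the zero control shows that $\Phi_T(x)<\sup f$ wherever $f(x)<\sup f$, again a contradiction. So the last term of \eqref{gap} is positive.

That term is non-decreasing in $T$, since $J_1$ is the value of the original problem with the control cost doubled on $(0,T)$. The gap therefore stays bounded below as $|u|\uparrow\sigma^2$. Writing $B=OQ^{1/2}$ with $O^\top O=I_2$ shows that whp $m_N$ is $C$-Lipschitz in $Q^{1/2}$. This gives the case $|u|=\sigma^2$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{thm:robust} and~\ref{thm:logi}]
Let $\cE^*=\cE+\frac\lambda2(a^2+\sigma^2)$, which is the limit of each of the two minimal values. By Proposition~\ref{prop:F}, Lemma~\ref{lem:exclude} applies to every $u\in[-\sigma^2,\sigma^2]$ other than $\eta\sigma^2$.

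Call the parameters of a pair $(b,\tilde b)$ its two coordinates along $w$, when $w$ is present, and the Gram matrix of $(Pb,P\tilde b)$. By the Lipschitz bound, for each such $u$ the point $(a,a,Q(u))$ has a deterministic neighborhood with the following property: whp every pair with parameters in it satisfies
\[
L_\omega(b)+L_{\tilde\omega}(\tilde b)\ge2\cE^*+c(u)/2 .
\]
Finitely many of these neighborhoods cover the compact set of points with $|u-\eta\sigma^2|\ge\zeta/2$. This proves the first claim of Theorem~\ref{thm:robust} for small $c$, and its analogue under Assumption~\ref{as:logi}. If $(a,\sigma)$ is unique, the parameters of each near-minimizer converge to it, and the limit of the inner product follows. The limits for $\bar b$ follow by expanding the square.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
The largest $\tau$ is attained, by Lemma~\ref{lem:compact}. Write $b=\hat b(I)$ and $\tilde b=\hat b(\tilde I)$. For $q$ near $1$, Lemma~\ref{lem:bounded} provides a fixed ball, on which $|L_I-L_{[n]}|\le C\sqrt{1-q}$ whp. So $b$ and $\tilde b$ minimize $L_{[n]}$ up to $C\sqrt{1-q}$, which gives the claim on their norms. It also shows that $\cE_q\to\cE_1$ uniformly on the corresponding interval.

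\emph{Upper bound.} Fix $\zeta'>0$. By Lemma~\ref{lem:compact}, if $q$ is close to $1$, every optimal schedule at every minimizer of $\cE_q$ has $\tau_q^2\le\tau^2+\zeta'$. These minimizers need not be unique. Still, by Theorem~\ref{thm:robust} and compactness, they have a bounded neighborhood that splits into finitely many disjoint sets $N_j$ such that whp $|b^\top\tilde b|\le\tau^2+2\zeta'$ if both norms lie in the same $N_j$.

Let $\bar\E$ and $\bar\PP$ refer to the subsamples only. Under $\bar\PP$ the vectors $b,\tilde b$ are iid. For even $k$, the triangle inequality gives
\begin{align*}
\bar\E\big[(b^\top\tilde b)^k;\ \|b\|,\|\tilde b\|\in\textstyle\bigcup_jN_j\big]^{1/2}
&\le\sum_j\big\|\bar\E[b^{\otimes k};\ \|b\|\in N_j]\big\|\\
&\le(\tau^2+2\zeta')^{k/2}\sum_j\bar\PP(\|b\|\in N_j)+\op(1).
\end{align*}
As $k$ is arbitrary, Markov's inequality shows that $|b^\top\tilde b|\le\tau^2+3\zeta'$ whp. This finishes the proof if $\tau=0$.

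\emph{Lower bound.} Let $\tau>0$ and take $\omega=\tilde\omega=1$, so that $F=F_0$. For $x=u/\tau^2\in[-1,1)$, the relations \eqref{stat} give
\[
\tau^2-F_0(u)=\sum_kc_k(1-x^k)\le(1-x)\sum_kkc_k\le\tau^2-u .
\]
Equality would require $c_k=0$ for $k\ge2$ and $c_1>0$. Then $\psi$ would be affine and, with positive probability, non-constant, although it is bounded. So Lemma~\ref{lem:exclude}(i) applies to all $u\in[-\tau^2,\tau^2)$.

The covering argument above now gives $c>0$ such that whp no two $c$-minimizers of $L_{[n]}$ have an inner product in $[-\tau^2-c,\tau^2-\zeta]$. Taking $3\zeta'\le\min(c,\zeta)$ and $q$ close to $1$ yields $|b^\top\tilde b-\tau^2|\le\zeta$. When $\tau=\sigma$, the same exclusion proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Whp $\nabla L_I$ is $C$-Lipschitz, and $\|\nabla L_I(0)\|^2\to^Pq\delta\,\E\rho'(\eps)^2>0$. One gradient step lowers $L_I$ by a constant, so $0$ does not minimize $\cE_q$.

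Suppose that $(\gamma,0)$ is optimal at a minimizer $\sigma>0$, and put $e=\env_\gamma\rho$. By \eqref{stat}, $\sum kc_k<\infty$. So a translate of $e'$ lies in a Gaussian Sobolev space, and $e$ is $C^1$. The function $x^2/2-\gamma e(x)$ is the convex conjugate of $\gamma\rho(t)+t^2/2$. If the latter were not convex, its convex envelope would be affine on an interval, and the conjugate would have a kink. It is therefore convex, with second derivative at most $1+\gamma K$. Hence
\begin{equation}\label{gk}
\gamma\kappa\le1,\qquad\gamma e''\le\frac{\gamma K}{1+\gamma K}\le\frac K{K+\kappa}.
\end{equation}

Rescaling a minimizer on the sphere of radius $\sigma$ shows that $\cE_q(\sigma+h)+\cE_q(\sigma-h)\le2\cE_q(\sigma)+Ch^2$. As $\sigma$ is a minimizer, $\cE_q'(\sigma)=0$. The smooth function $s\mapsto q\delta\,\E e(\eps+sG)-s^2/(2\gamma)$ lies below $\cE_q$ and touches it at $\sigma$. Its derivative there vanishes too:
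\[
q\delta\,\E\,e''(\eps+\sigma G)=1/\gamma .
\]
With \eqref{gk}, this gives $\delta\ge1+\kappa/K$, so (a) fails. Suppose that $\eps$ has a density of total variation $v$. Convolution does not increase total variation, so integration by parts bounds the left side by $\delta\|\rho'\|_\infty v$. Since $1/\gamma\ge\kappa$, (b) fails as well.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{The control problem}\label{sec:control}

Let the terminal cost be $\Lambda$-Lipschitz. Constants here may depend on $\sup_t\|A_t\|_{\mathrm{op}}$.
\begin{itemize}
\item[(C1)] Projecting $v_t$ onto the ball of radius $\Lambda\|A_t\|_{\mathrm{op}}^{1/2}$ does not increase the cost. Switching the control off for a time $h$ increases it by at most $C\Lambda^2h$. Changing the noise changes it by at most $\Lambda$ times the $L^1$ distance between the uncontrolled endpoints.
\item[(C2)] Consider an interval where $\nu>0$ is constant, with noise increment $Y$ and terminal cost $g$. The value there is $-\nu\log\E e^{-g(x+Y)/\nu}$ \cite{BD}. Dynamic programming holds, and the value does not change if the filtration is enlarged while $W$ remains a Brownian motion. The last two facts are classical for step functions $\nu$ \cite{FS}, and extend to all $\nu$ by (C1).
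\item[(C3)] The function $\Phi_t$ is $\Lambda$-Lipschitz, and $\Phi_h\to\Phi_0$ uniformly by (C1). The substitution $v_s\to v_s-x/(\gamma-t)$ in \eqref{Phi} writes $\Phi_t(x)-x^2/(2(\gamma-t))$ as an infimum of affine functions, so it is concave.
\end{itemize}
For $T<\gamma$, monotonicity of $\nu$ gives $\int_{\gamma-T}^\gamma\nu\le\sigma^2T/\gamma$. Using a control that is zero before time $\gamma-T$ and constant afterwards, we get
\begin{equation}\label{long}
\E\,\Phi_0(\tau G)\le\E\env_Tf(\sigma G)+2\sigma\,\E[\Lambda]\sqrt{T/\gamma}.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\sigma>0$. Condition \eqref{nofit} holds under Assumption~\ref{as:robust}, and also when no $\ell_y$ attains its infimum. Assume \eqref{nofit}. Let $\sigma_j\to\sigma$ and $\delta_j\to\delta$, and let $(\gamma_j,\nu_j)$ be schedules for $\sigma_j$ whose values, computed with $\delta_j$, tend to $\cE(a,\sigma)$. Then $\sigma$ has an optimal schedule with $\tau\ge\limsup_j\tau_j$.
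\end{lemma}

In \eqref{Eq}, varying $q$ is the same as varying $\delta$.

\begin{proof}
For the first claim we may assume $\E\inf f>-\infty$. As $\gamma\to\infty$, the quantity $2\gamma(\env_\gamma f(x)-\inf f)$ increases to the squared distance from $x$ to $\operatorname{argmin}f$. So schedules with $\nu=0$ and large $\gamma$ give \eqref{nofit} as soon as $\delta\,\E\operatorname{dist}(\sigma G,\operatorname{argmin}f)^2>\sigma^2$. The left side is $q\delta\,\E(\eps+\sigma G)^2$ in the first case, and infinite in the second.

For the second claim, pass to a subsequence along which $\tau_j$ tends to its limit superior. The subtracted terms in \eqref{Eq} add up to
\begin{equation}\label{S2}
\frac{\sigma^2}{2\gamma}+\frac12\int_0^\gamma\frac{t\,\nu_t}{\gamma(\gamma-t)}\,dt .
\end{equation}
So $\gamma_j$ stays away from $0$. It stays bounded by \eqref{long} and \eqref{nofit}, since $\E\env_Tf(\sigma G)\downarrow\E\inf f$. Extend $\nu_j$ by zero, and note that $\nu_j(t)\le\sigma_j^2/t$. By Helly's theorem we may assume that $\gamma_j\to\gamma$ and that $\nu_j\to\nu$ almost everywhere and in $L^1(h,\infty)$ for each $h>0$.

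By Fatou's lemma, $(\gamma,\nu)$ is a schedule with $\tau\ge\lim\tau_j$, and \eqref{S2} is lower semicontinuous along the sequence. By (C1), $\E\,\Phi_0(\tau G)$ is within $Ch$ of $\E\,\Phi_h(\sqrt{s_h}G)$, and the latter converges along the sequence for each $h$. So the limit schedule is optimal.
\end{proof}

\subsection{Boundedness of near-minimizers}

\begin{lemma}\label{lem:bounded}
Under Assumption~\ref{as:robust} with $\beta^*=0$, there are $R,c>0$ such that whp $\inf_{\|b\|\ge R}L_I(b)\ge\inf L_I+c$. The constants are uniform over $q$ in compact subsets of $(1/\delta,1]$.
\end{lemma}

\begin{proof}
Fix $\zeta>0$. We claim that for small $r>0$, whp every unit vector $e$ has at most $(1+\zeta)p$ indices with $|x_i^\top e|\le r$. Suppose that this fails and $\|X\|_{\mathrm{op}}\le C\sqrt p$. Then some point $e'$ of an $r$-net has $(1+\zeta/2)p$ indices with $|x_i^\top e'|\le C_\zeta r$. This has probability at most $(3/r)^p2^n(C_\zeta r)^{(1+\zeta/2)p}$, which tends to $0$ if $r$ is small.

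Apart from $\zeta p$ indices, the $|\eps_i|$ are whp bounded by a constant. So for any $\ell<(q\delta-1)\sup\rho$ there is $R$ with $\inf_{\|b\|\ge R}L_I\ge\ell$ whp. If $\sup\rho=\infty$, we conclude by comparing with $L_I(0)\to^Pq\delta\,\E\rho(\eps)$.

If $\sup\rho<\infty$, choose $K$ with $q\delta\,\PP(|\eps|\le K)>1$. Let $J$ consist of the first $\lfloor(1-\zeta)p\rfloor$ indices of $I$ with $|\eps_i|\le K$. The shortest vector that interpolates these observations has squared norm distributed as $\|\eps_J\|^2/\chi^2_{p-|J|+1}$. Adding a vector from the null space, we obtain whp an interpolant $b_0$ with $\|b_0\|^2=2K^2/\zeta$, independent of $(x_i)_{i\notin J}$.

There remain $c_0p$ indices in $I\setminus J$ with $|\eps_i|\le K$. For each of them, independently, the loss at $b_0$ is below $\frac12\sup\rho$ with probability at least $c_1\sqrt\zeta$. Here $c_0,c_1>0$ do not depend on $\zeta$. Hence whp $L_I(b_0)\le(q\delta-1+\zeta-c_2\sqrt\zeta)\sup\rho$ for some $c_2>0$. For small $\zeta$ this is less than $(q\delta-1)\sup\rho$.
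\end{proof}

\subsection{Bounds on the free energy}\label{sec:free}

Let $dB$ be the uniform probability on $\{B\in\R^{N\times d}:B^\top B=I_d\}$. Let $\phi_i$ be iid copies of a random function $\phi:\R^d\to\R$ with $\phi(0)=0$, whose first two derivatives are bounded by a constant. With $n$ now Poisson$(\delta N)$, put
\[
\mathcal Z_N=\int\exp\sum_{i\le n}\phi_i(B^\top z_i)\,dB .
\]
A \emph{path} is a step function $\pi$, equal to $\pi_l$ on $[m_l,m_{l+1})$, where $0=m_0<\dots<m_{k+1}=1$ and $0\preceq\pi_0\preceq\dots\preceq\pi_{k+1}=I_d$. Take independent $\xi_l\sim N(0,\pi_l-\pi_{l-1})$, with $\pi_{-1}=0$. Define
\begin{equation}\label{rec}
X_{k+1}=\phi,\qquad X_{l-1}(x)=m_l^{-1}\log\E_{\xi_l}e^{m_lX_l(x+\xi_l)},\qquad V_\phi(\pi)=\E X_0(\xi_0).
\end{equation}
If $\pi_k\prec I_d$, put $\Delta_l=\sum_{j>l}m_j(\pi_j-\pi_{j-1})$ and
\[
2S(\pi)=\tr(\Delta_0^{-1}\pi_0)+\sum_{l=1}^k\frac1{m_l}\log\frac{\det\Delta_{l-1}}{\det\Delta_l}+\log\det\Delta_k .
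\]

\begin{lemma}\label{lem:free}
We have $\limsup_NN^{-1}\E\log\mathcal Z_N\le\inf_\pi\{\delta V_\phi(\pi)+S(\pi)\}$, where the infimum is over paths with $\pi_k\prec I_d$. If $d=1$, the limit exists and equality holds.
\end{lemma}

For $d=1$ and a bounded deterministic $\phi$, the limit was identified in \cite{OAI}. We begin with three preliminaries.

\paragraph{Monotonicity.} For any two paths and any $\zeta\ge0$,
\begin{equation}\label{mono}
\int_m^1(\pi'-\pi)\succeq-\zeta I_d\ \text{ for all }m\quad\Longrightarrow\quad V_\phi(\pi')\le V_\phi(\pi)+C\zeta .
\end{equation}
To see this, use a common grid, and let $\hat\E$ be the expectation tilted by $\prod_le^{m_l(X_l-X_{l-1})}$, with $X_l$ evaluated at $\xi_0+\dots+\xi_l$. Under $\hat\E$ the gradients $\nabla X_l$ form a bounded martingale. So the matrices $\Sigma_l=\hat\E[\nabla X_l\nabla X_l^\top]$ are bounded and increasing.

The derivative of $V_\phi$ in the covariance of $\xi_l$ is $\frac12(\hat\E\nabla^2X_l+m_l\Sigma_l)$. Differentiating \eqref{rec} twice gives $\hat\E\nabla^2X_l=\hat\E\nabla^2X_{l+1}+m_{l+1}(\Sigma_{l+1}-\Sigma_l)$. Hence $\partial_{\pi_l}V_\phi=-\frac12(m_{l+1}-m_l)\Sigma_l$. Summation by parts along the segment from $\pi$ to $\pi'$ proves \eqref{mono}.

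\paragraph{Cascades.} Let $(v_\alpha)_{\alpha\in\mathbb N^k}$ be the Ruelle cascade with parameters $m_1,\dots,m_k$. Let $\alpha\wedge\alpha'$ be the depth of the last common ancestor of two leaves. Let $X(\alpha)$ be a function of independent variables attached to the ancestors of $\alpha$, identically distributed at each depth. We use three facts from \cite[Chapters 2 and 4]{Pbook}.
\begin{itemize}
\item $\E\log\sum_\alpha v_\alpha e^{X(\alpha)}$ is computed by the recursion \eqref{rec}.
\item Given the variables at the root, this logarithm has variance bounded in terms of the $m_l$ only.
\item Two independent samples from the weights proportional to $v_\alpha e^{X(\alpha)}$ satisfy $\PP(\alpha^1\wedge\alpha^2\ge l)=1-m_l$.
\end{itemize}

\paragraph{Overlaps.} For independent samples $B^1,B^2,\dots$ from a Gibbs measure $\la\cdot\ra$, let $R_{ll'}=(B^l)^\top B^{l'}$. Enumerate as $C_1,C_2,\dots$ the finite products $\prod_s\lambda_s^\top R^{\circ r}\lambda_s$. Here $R^{\circ r}$ is an entrywise power with $r\ge1$, and the $\lambda_s$ are rational vectors with $\|\lambda_s\|_1\le1$. For $d=1$ take simply $C_j(R)=R^j$.

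Suppose that a limit in law of overlap arrays satisfies the Ghirlanda--Guerra identities
\begin{equation}\label{GG}
r\,\E[\chi\,C_j(R_{1,r+1})]=\E[\chi]\,\E[C_j(R_{12})]+\sum_{l=2}^r\E[\chi\,C_j(R_{1l})]
\end{equation}
for all $j,r$ and all continuous functions $\chi$ of $(R_{ll'})_{l,l'\le r}$. Panchenko's synchronization theorem \cite[Sections 5--6]{Potts}, \cite{Pvec} states that $R_{ll'}$ is then a deterministic, Lipschitz, non-decreasing, positive semi-definite function of $\tr R_{ll'}$. By \cite[Chapter 2]{Pbook}, the array of traces is a limit of arrays generated by cascades. So there are paths $\pi^1,\pi^2,\dots$ whose arrays $(\pi^s_{\alpha^l\wedge\alpha^{l'}})_{l\ne l'}$ converge in law to $(R_{ll'})_{l\ne l'}$.

For continuous $\chi$, a fixed integer $r$ and fresh pairs $(\phi_i',z_i')$, it follows that
\begin{equation}\label{limits}
\lim_N\E\la\chi(R_{12})\ra=\lim_s\int_0^1\chi(\pi^s),\qquad
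\lim_N\E\log\Big\la\exp\sum_{i\le r}\phi_i'(B^\top z_i')\Big\ra=r\lim_sV_\phi(\pi^s).
\end{equation}
For the second limit, the Gibbs average is approximated in $L^2$, uniformly in $N$, by an average over finitely many samples. The law of that average depends continuously on the law of the overlaps. The logarithm is uniformly integrable because $\la Y\ra\le\log\la e^Y\ra\le\la e^Y\ra$. The same argument applies to negative quadratic functions $\phi$.

To obtain \eqref{GG}, take independent centered Gaussian processes $H_j$ with covariances $C_j(R_{12})$. Add $N^{2/5}\sum_j2^{-j}u_jH_j(B)$ to the exponent, where $u\in[0,3]^{\mathbb N}$. Let $\varphi(u)$ be the resulting log-partition function. It is convex in $u$, and its mean differs from the unperturbed one by $O(N^{4/5})$.

In the models below $\operatorname{Var}\varphi(u)\le CN$. This follows from the Gaussian and Poisson Poincar\'e inequalities and the second fact on cascades, because one more observation changes $\varphi$ by an amount bounded in $L^2$. Put $h=N^{-1/4}$. We claim that \eqref{GG} holds in the limit if, for each $j$, we eventually have $u_j\in[\frac12,2]$ and
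\begin{equation}\label{second}
\E[\varphi(u+he_j)+\varphi(u-he_j)-2\varphi(u)]=O(\sqrt N).
\end{equation}
Indeed, let $Y=N^{2/5}2^{-j}H_j$ and $\mu=\E\la Y\ra$. By Jensen's inequality,
\[
h\la|Y-\mu|\ra\le\log2+\sum_\pm|\varphi(u\pm he_j)-\varphi(u)\mp h\mu| .
\]
By convexity, the variance bound and \eqref{second}, the right side has mean $O(\sqrt N)$. So $\E\la|H_j-\E\la H_j\ra|\ra=O(N^{7/20})=o(N^{2/5})$. Gaussian integration by parts in $\E\la\chi H_j(B^1)\ra-\E\la\chi\ra\E\la H_j\ra$ now gives \eqref{GG}.

\begin{proof}[Proof of the upper bound in Lemma~\ref{lem:free}]
Fix $\pi$ and $\zeta>0$. For $c=(c_0,\dots,c_k)$ with $c_l\succeq0$, let $Y(\alpha)=\sum_{l=0}^kZ_{\alpha|l}\,c_l^{1/2}$. Here the $Z_{\alpha|l}$ are independent standard Gaussian $N\times d$ matrices attached to the ancestors of $\alpha$. Let $F_N(t,c,u)$ be $N^{-1}\E\log\sum_\alpha v_\alpha\int e^{(\cdots)}dB$, where the exponent contains Poisson$(tN)$ observations, the term $\sqrt N\tr(Y(\alpha)^\top B)$, and the perturbation. Put
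\[
\Omega_l=I_d-\int_{m_l}^1\pi=\Delta_l+m_l\pi_l .
\]
We maximize, over $t\in[0,\delta]$, $c$ and $u$, the function
\begin{equation}\label{contact}
F_N(t,c,u)-t(V_\phi(\pi)+\zeta)-\frac12\sum_l\tr(c_l\Omega_l)-\sum_j2^{-j}(u_j-1)^2 .
\end{equation}
Bound each level of the field by its supremum over $B$ and use Gaussian concentration. This gives $F_N\le C+\sum_l(\frac{m_l}2\tr c_l+\sqrt{d\tr c_l})$. Since $\Omega_l-m_lI_d=\int_{m_l}^1(I_d-\pi)\succ0$, a maximizer exists, with $c$ bounded uniformly in $N$. At the maximizer $u_j\to1$, and \eqref{second} holds by maximality.

\emph{The maximizer has $t=0$ for large $N$.} Otherwise, pass to a subsequence with $t>0$ along which \eqref{limits} holds. The condition on the left derivative in $t$ gives
\begin{equation}\label{contra}
\lim_sV_\phi(\pi^s)\ge V_\phi(\pi)+\zeta .
\end{equation}
Next increase $c_l$ in the direction $ee^\top$, for a unit vector $e$. Gaussian integration by parts gives the first inequality below, and the third fact on cascades gives the second, for every real $\theta$:
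\[
\int_{m_l}^1e^\top\pi e\le\E\la e^\top R_{12}e\,\mathbf 1\{\alpha^1\wedge\alpha^2\ge l\}\ra\le\theta(1-m_l)+\E\la(e^\top R_{12}e-\theta)_+\ra .
\]
Apply \eqref{limits}, which is uniform over $e$ and $|\theta|\le1$, and choose $\theta=e^\top\pi^s(m_l)e$. We get $\int_m^1(\pi^s-\pi)\succeq-o(1)I_d$ at each grid point $m=m_l$, as $s\to\infty$. Between grid points $m\mapsto\int_m^1e^\top(\pi^s-\pi)e$ is concave, so this holds for all $m$. Then \eqref{mono} contradicts \eqref{contra}.

\emph{The value at $t=0$.} Comparing the maximum of \eqref{contact} with its value at $(\delta,0,1)$, we see that it remains to prove
\begin{equation}\label{init}
F_N(0,c,0)\le S(\pi)+\frac12\sum_l\tr(c_l\Omega_l)+o(1)\quad\text{uniformly for bounded }c .
\end{equation}
Write a standard Gaussian $N\times d$ matrix as $\sqrt NBT$, with $T\succeq0$ independent of $B$. Condition on the likely event $\|T-I_d\|_{\mathrm{op}}\le N^{-1/4}$. The conditional mean of $T$ is a scalar multiple $(1+o(1))I_d$ of the identity. On this event, the Gaussian law with row precision $\Gamma\succ0$ has density $\exp\{-\frac N2(\tr\Gamma-d-\log\det\Gamma)+o(N)\}$ relative to the standard one. Jensen's inequality in $T$ and a Gaussian integral give, for all $Y$,
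\[
\log\int e^{\sqrt N\tr(Y^\top B)}dB\le\frac N2(\tr\Gamma-d-\log\det\Gamma)+\frac{1+o(1)}2\tr(Y\Gamma^{-1}Y^\top)+o(N).
\]
Take $\Gamma=\Gamma_k$, where $\Gamma_0=\Delta_0^{-1}$ and $\Gamma_l=\Gamma_{l-1}+m_lc_l$. The recursion is explicit for quadratic functions, and yields
\[
2F_N(0,c,0)\le\tr\Gamma_k-d-\log\det\Gamma_k+\sum_{l=1}^k\frac1{m_l}\log\frac{\det\Gamma_l}{\det\Gamma_{l-1}}+\tr(\Delta_0c_0)+o(1).
\]
With $\lambda_l=\log\det(\Gamma_l\Delta_l)$, so that $\lambda_0=0$, this reads
\[
2F_N(0,c,0)-2S(\pi)\le\tr\Gamma_k-d-\lambda_k+\sum_{l=1}^k\frac{\lambda_l-\lambda_{l-1}}{m_l}+\tr(\Delta_0c_0)-\tr(\Gamma_0\pi_0)+o(1).
\]
For $l\ge1$ the coefficient of $\lambda_l$ is $m_l^{-1}-m_{l+1}^{-1}\ge0$. So we may replace $\lambda_l$ by the larger number $\mu_l=\tr(\Gamma_l\Delta_l)-d$. Now
\[
\frac{\mu_l-\mu_{l-1}}{m_l}=\tr(c_l\Delta_l)-\tr\big(\Gamma_{l-1}(\pi_l-\pi_{l-1})\big),\qquad\tr\Gamma_k-d-\mu_k=\tr(\Gamma_k\pi_k).
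\]
After summation by parts, the bound becomes $\sum_{l\ge0}\tr(c_l(\Delta_l+m_l\pi_l))+o(1)$. This is \eqref{init}.
\end{proof}

\begin{proof}[Proof of the lower bound in Lemma~\ref{lem:free}]
Let $d=1$. Let $a_N(u)$ be the perturbed version of $\E\log\mathcal Z_N$. Let $a_N'(u)$ be the same quantity with Poisson$(\delta(N-1))$ observations, and let $\la\cdot\ra$ be its Gibbs measure. With $r$ Poisson$(\delta)$,
\[
a_N-a_N'=\E\log\Big\la\exp\sum_{i\le r}\phi_i'(B^\top z_i')\Big\ra .
\]

To remove one dimension, we add an observation with potential $\chi(x)=-x^2/(2\zeta)$, where $\zeta>0$ is small. By rotation invariance, its vector $z$ may be taken along the last axis. On the slice $\{B_N=s\}$, an overlap $R$ of the $(N-1)$-dimensional model becomes $(1-s^2)R+s^2$. By Gaussian interpolation, the expected log-partition function of the slice is at least $a_{N-1}-CNs^2-o(1)$.

Apply Jensen's inequality to the law of $s$ tilted by $e^{\chi(\|z\|s)}$. Its normalizing constant tends to $(\zeta/(1+\zeta))^{1/2}$, and the tilted mean of $Ns^2$ tends to $\zeta/(1+\zeta)$. Thus
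\[
a_N'+\E\log\la e^{\chi(B^\top z)}\ra\ge a_{N-1}+\frac12\log\frac\zeta{1+\zeta}-C\zeta-o(1).
\]
The two displays give $a_N-a_{N-1}\ge J_N(u)-C\zeta-o(1)$ uniformly in $u$, with the bounded quantity
\[
J_N(u)=\E\log\Big\la\exp\sum_{i\le r}\phi_i'(B^\top z_i')\Big\ra-\E\log\la e^{\chi(B^\top z)}\ra+\frac12\log\frac\zeta{1+\zeta}.
\]

Take $u$ uniform on $[1,2]^{\mathbb N}$ and sum over $N$. This gives $\liminf N^{-1}\E\log\mathcal Z_N\ge\liminf\E_uJ_N-C\zeta$. Since $|\partial_j\E\varphi|\le CN^{4/5}$, the non-negative left side of \eqref{second} has $u$-average at most $Ch^2N^{4/5}=CN^{3/10}$. Apply Markov's inequality to the sum of these quantities with weights $2^{-j}$. It shows that \eqref{second} holds for all $j$ outside a set of $u$ of probability $o(1)$. We can therefore choose $u^N$ satisfying \eqref{second} with $J_N(u^N)\le\E_uJ_N+o(1)$.

For the quadratic function $\chi$, the recursion \eqref{rec} gives $X_l(x)=-x^2/(2(\Delta_l+\zeta))$ plus a constant. Collecting the constants,
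\[
-V_\chi(\pi)+\frac12\log\frac\zeta{1+\zeta}=S\Big(\frac\pi{1+\zeta}\Big),
\]
where only $\pi_0,\dots,\pi_k$ are rescaled. By \eqref{limits}, every limit point of $J_N(u^N)$ has the form $\lim_s\{\delta V_\phi(\pi^s)+S(\pi^s/(1+\zeta))\}$. By \eqref{mono}, this is at least $\inf_\pi\{\delta V_\phi+S\}-C\zeta$. Let $\zeta\to0$.
\end{proof}

\subsection{Passage to zero temperature}\label{sec:zero}

\begin{proof}[Proof of Proposition~\ref{prop:tool}]
\emph{Reductions.} By the law of large numbers we may assume $g(0)=0$. For the lower bound we may assume $Q_0\succ0$: add $\zeta I_d$ to $Q_0$ and to $Q$, and use the continuity of both sides. We may also assume that $\nu$ is a step function vanishing near $\gamma$: approximate it from below and put the lost covariance in $Q_0$. Then $\cV$ converges by (C1), and $\cS$ by monotone convergence. For the upper bound, the case $\sigma=0$ is immediate. In all remaining cases, a linear change of variables reduces us to $Q=I_d$.

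Let $g^K$ be $g\mathbf 1\{\Lambda\le K\}$, mollified at scale $1/K$ and recentered. Then $|g-g^K|(x)\le C\Lambda/K+\Lambda\mathbf 1\{\Lambda>K\}\|x\|$. So replacing $g$ by $g^K$ changes $m_N$ whp by an amount that vanishes as $K\to\infty$. By (C1) the same holds for $\cV$, uniformly for bounded $\gamma$ and $A$. Replacing $n$ by a Poisson variable costs $\op(1)$.

Take $\phi=-\beta g^K$. A ball of radius $h$ has $dB$-measure at least $(h/C)^{Nd}$. With the Lipschitz bound, this gives whp
\begin{equation}\label{sandwich}
m_N\le-\frac{\log\mathcal Z_N}{\beta N}\le m_N+Ch+\frac d\beta\log\frac Ch .
\end{equation}
Also $N^{-1}\log\mathcal Z_N$ is within $\op(1)$ of its mean.

\emph{Paths and schedules.} To a path $\pi$ we attach a matrix schedule with $Q_0=\pi_0$. For $l=1,\dots,k+1$, it has $\nu=1/(\beta m_l)$ on an interval over which $\int A_t\,dt=\beta m_l(\pi_l-\pi_{l-1})$. By (C2), its control value is $-V_\phi(\pi)/\beta$. At the end of the $l$-th interval, $D_t=\beta\Delta_l$.

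Now lower $\nu$ by $1/\beta$ and raise $Q_0$ by $D_0/\beta$. Let $\cV,\cS$ refer to this lowered schedule and to $g^K$. By (C1) and the identity $\tr(D_t^{-1}A_t)=-(\log\det D_t)'$,
\begin{equation}\label{corr}
\Big|\cV+\frac{V_\phi(\pi)}\beta\Big|\le C\sqrt{\frac{\tr D_0}\beta},\qquad
\cS-\frac{S(\pi)}\beta=\frac{d-\log\det(D_0/\beta)}{2\beta}.
\end{equation}
For large $\beta$, the schedule obtained in the reductions is the lowered schedule of some path. Lemma~\ref{lem:free}, \eqref{sandwich} and \eqref{corr} give the lower bound on $m_N$ when we let $N\to\infty$, then $\beta\to\infty$, $h\to0$ and $K\to\infty$.

\emph{Upper bound for $d=1$.} Let $\cE$ be the supremum in the statement. By Lemma~\ref{lem:free} and \eqref{sandwich}, it suffices to bound $-(\delta V_\phi(\pi)+S(\pi))/\beta$ uniformly over $\pi$. Use $A_t=1$, so that $D_0=\gamma$, and fix large numbers $T<L$. There are three cases.
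\begin{itemize}
\item If $1/L\le\gamma\le L$, then \eqref{corr} gives the bound $\cE+o(1)$ as $\beta,K\to\infty$.
\item If $\gamma<1/L$, then $\cS\ge1/(2\gamma)$. The bound is $C-1/(2\gamma)+(1+\log(\beta/\gamma))/(2\beta)$, which is below $\cE$ for large $L$ and $\beta\ge1$.
\item If $\gamma>L$, apply \eqref{long} to the schedule before lowering. The schedule $(T,0)$ shows that $\delta\,\E\env_Tg(G)\le\cE+1/(2T)$. So the bound is $\cE+1/(2T)+C\sqrt{T/L}+o(1)$.
\end{itemize}
Let $\beta$, $K$, $L$ and $T$ tend to infinity, in this order.
\end{proof}

\section{Conclusion}

Without convexity, the correlation between resampled M-estimators is still the fixed point of a scalar contraction. The new feature is the part $\sigma^2-\tau^2$ of the squared error. It vanishes exactly when a replica symmetric schedule is optimal, and averaging over resamples removes it however small the deleted fraction is.

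Three questions remain open. Our results concern near-minimizers of the objective, and say nothing about the higher local minima where an efficient algorithm may stop. We have assumed a Gaussian design. Finally, the correlation between estimates with different losses or different subsample ratios would require coupling two different schedules, which the construction in Lemma~\ref{lem:exclude}(ii) does not do.

\end{document}
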